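# Quantum symmetry groups of filtered Hilbert modules from four relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thibault de Chanvalon proved that every full Hilbert module with an orthogonal filtration has a quantum symmetry group. We give a short, elementary proof by writing this quantum group down. It is defined by four families of polynomial relations, of degree at most four. A trace computation shows that the generating matrices are unitary. The quartic relation shows that the coaction is implemented by two unitaries, which makes it continuous and multiplicative. No result from the theory of compact quantum groups is used.

## 1. The theorem

All C\*-algebras and \*-homomorphisms are unital. We write $\odot$ for the algebraic tensor product, and $\otimes$ for the spatial tensor product of C\*-algebras or the exterior tensor product of Hilbert modules. A product $XY$ of sets means the linear span of the products. The inner product of a Hilbert module is written $\xi^*\eta$.

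### Definitions

The setting is that of [T]. Let $A$ be a C\*-algebra with a faithful state $\tau$. Let $E$ be a right Hilbert $A$-module that is *full*, meaning that $E^*E$ is dense in $A$. An *orthogonal filtration* of $E$ consists of:

- finite-dimensional subspaces $(V_i)_{i\in I}$, mutually orthogonal for the scalar product $\tau(\xi^*\eta)$, whose sum $E_0$ is norm dense in $E$;
- an injective antilinear map $J:E_0\to E_0$;
- a vector $\xi_0\in E$.

Then $A_0=E_0^*E_0$ is dense in $A$. For a C\*-algebra $B$, put $\tau_B=\tau\otimes\mathrm{id}:A\otimes B\to B$.

By a *family over $B$* we mean a \*-homomorphism $\alpha:A\to A\otimes B$ and a linear map $\beta:E\to E\otimes B$ such that

$$\beta(\xi)^*\beta(\eta)=\alpha(\xi^*\eta),\qquad \beta(\xi a)=\beta(\xi)\alpha(a),\tag{F1}$$

$$\tau_B\alpha=\tau(\cdot)1,\qquad \beta(V_i)\subset V_i\odot B,\qquad \beta J=(J\otimes *)\beta\ \text{ on }E_0,\qquad \beta(\xi_0)=\xi_0\otimes1.\tag{F2}$$

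By (F1), $\beta$ is contractive. Since $E_0$ and $A_0$ are dense, **a family is determined by $\beta|_{E_0}$**.

A *Woronowicz C\*-algebra* is a C\*-algebra $Q$ with a coassociative \*-homomorphism $\Delta:Q\to Q\otimes Q$ such that $\Delta(Q)(1\otimes Q)$ and $\Delta(Q)(Q\otimes1)$ are dense in $Q\otimes Q$. A *filtration preserving coaction* of $(Q,\Delta)$ is a family over $Q$ such that

$$(\alpha\otimes\mathrm{id})\alpha=(\mathrm{id}\otimes\Delta)\alpha,\qquad(\beta\otimes\mathrm{id})\beta=(\mathrm{id}\otimes\Delta)\beta,\tag{C1}$$

$$\alpha(A)(1\otimes Q)\text{ is dense in }A\otimes Q,\qquad \beta(E)(1\otimes Q)\text{ is dense in }E\otimes Q.\tag{C2}$$

These coactions are the objects of a category $\mathcal C$. A morphism $(Q,\Delta,\alpha,\beta)\to(Q',\Delta',\alpha',\beta')$ is a \*-homomorphism $\mu:Q\to Q'$ with
$$(\mu\otimes\mu)\Delta=\Delta'\mu,\qquad \alpha'=(\mathrm{id}\otimes\mu)\alpha,\qquad\beta'=(\mathrm{id}\otimes\mu)\beta.$$

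### Statement

Diagonalizing the positive definite form $\tau((J\eta)^*J\xi)$ on $V_i$, choose an orthonormal basis of each $V_i$ whose image under $J$ is orthogonal. Together these bases form a basis $(e_p)$ of $E_0$. Define scalars by
$$c_p=\tau(\xi_0^*e_p),\qquad m_{pqrs}=\tau(e_p^*e_q\,e_r^*e_s),\qquad Je_q=\sum_p j_{pq}e_p .$$
Below, $u=(u_{pq})$ is a block diagonal matrix with one block $u^i$ for each $V_i$, and $\bar u=(u_{pq}^*)$.

> **Theorem.** The category $\mathcal C$ has an initial object. It is the universal C\*-algebra $Q$ generated by the entries of $u$ subject to
> $$cu=c,\qquad u^*u=1,\qquad \sum_{p,q,r,s}m_{pqrs}\,u_{pp'}^*u_{qq'}u_{rr'}^*u_{ss'}=m_{p'q'r's'}1,\qquad uj=j\bar u,\tag{R}$$
> with $\Delta(u_{pq})=\sum_r u_{pr}\otimes u_{rq}$ and $\beta(e_q)=\sum_p e_p\otimes u_{pq}$.

Here $c$ is a row vector, and every sum in (R) is finite.

### Previous work and what is new

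The existence of the initial object is the main theorem of Thibault de Chanvalon [T, Theorem 3.1]. It unifies Goswami's quantum isometry groups [G] and the quantum symmetry groups of Banica and Skalski [BS], and it underlies later work such as [BMRS].

The only proof of the general statement that I know is the one in [T], which adapts [G]. It first reduces to faithful coactions. Using the invertibility of conjugate representations, it realizes these on quotients of a free product of universal unitary quantum groups. It then intersects all ideals modulo which suitable maps $\alpha,\beta$ exist. A norm formula transfers each axiom to the intersection, and a second verification of the axioms shows that the intersection is a Woronowicz ideal.

The proof in [BS] is more algebraic, but it requires that $E=A$ and that $E_0$ be a \*-subalgebra. It uses the same kind of free product, and it intersects kernels indexed by all finite sequences of coactions.

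What is new here is the presentation (R) and the proof it allows. The proof needs no free product, no intersection of ideals, no reduction to faithful coactions and no representation theory. Two observations replace them:

1. The relations $u^*u=1$ and $uj=j\bar u$ already force $u$ and $\bar u$ to be invertible, over any C\*-algebra (Lemma 1).
2. The analytic requirement that $\beta$ be continuous and admit a compatible $\alpha$ reduces to the quartic relation (Lemma 2).

The other ingredients are standard ideas, and we prove what we need of them. Implementing a state-preserving map on the GNS space is classical; compare the passage from algebraic to C\*-algebraic coactions in [BS, §2], credited there to Curran. Obtaining $\Delta$ by composing a universal family with itself follows Wang [W] and Sołtan [S]. The argument for the density conditions on $\Delta$ is the usual one for Woronowicz's compact matrix quantum groups; see [MVD].

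## 2. Proof

### The relations without coordinates

Block diagonal matrices $u$ over $B$ correspond to linear maps $\beta:E_0\to E_0\odot B$ with $\beta(V_i)\subset V_i\odot B$, through $\beta(e_q)=\sum_pe_p\otimes u_{pq}$. The relations (R) are, in order, the following identities evaluated on basis vectors $\xi,\eta,\zeta,\theta$ of $E_0$:

$$\tau_B\big((\xi_0\otimes1)^*\beta(\xi)\big)=\tau(\xi_0^*\xi)1,\tag{R1}$$

$$\tau_B\big(\beta(\xi)^*\beta(\eta)\big)=\tau(\xi^*\eta)1,\tag{R2}$$

$$\tau_B\big(\beta(\xi)^*\beta(\eta)\,\beta(\zeta)^*\beta(\theta)\big)=\tau(\xi^*\eta\,\zeta^*\theta)1,\tag{R4}$$

$$\beta(J\xi)=(J\otimes*)\beta(\xi).\tag{RJ}$$

Call such a map $\beta$ *admissible* if these identities hold on $E_0$.

For every family $(\alpha,\beta)$, the map $\beta|_{E_0}$ is admissible. Indeed, (RJ) is part of (F2), and the arguments of $\tau_B$ above are $\alpha(\xi_0^*\xi)$, $\alpha(\xi^*\eta)$ and $\alpha(\xi^*\eta\,\zeta^*\theta)$. Lemma 2 will give the converse.

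### Vectors as operators

Let $L$ be the GNS space of $\tau$, with cyclic vector $\Omega$. Since $\tau$ is faithful, we may regard $A$ as a subalgebra of $\mathcal B(L)$. Let $H$ be the completion of $E$ for the scalar product $\tau(\xi^*\eta)$.

Each $\xi\in E$ defines an operator $L\to H$ by $a\Omega\mapsto\xi a$. It is bounded because $\tau(a^*\xi^*\xi a)\le\|\xi\|^2\tau(a^*a)$. The inner product $\xi^*\eta$ is now literally a product of operators. The subspaces $E_0\Omega\subset H$ and $A_0\Omega\subset L$ are dense.

Represent $B$ faithfully on a Hilbert space $K$. Then $A\otimes B$ and $E\otimes B$ are the norm closures of $A\odot B$ in $\mathcal B(L\otimes K)$ and of $E\odot B$ in $\mathcal B(L\otimes K,H\otimes K)$. Moreover,
$$\langle\Omega\otimes k,\;x(\Omega\otimes l)\rangle=\langle k,\tau_B(x)l\rangle\qquad(x\in A\otimes B,\ \ k,l\in K).\tag{1}$$

The map $\tau_B$ is faithful. To see this, let $x\ge0$ and $\tau_B(x)=0$. For each vector state $\omega$ of $B$, the positive element $(\mathrm{id}\otimes\omega)(x)\in A$ is killed by $\tau$, so it is zero. Hence $x^{1/2}$ vanishes on elementary tensors, and $x=0$.

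### Two lemmas

**Lemma 1.** *If $\beta$ is admissible, then all blocks $u^i$ and $\bar u^i$ are invertible, and*
$$\beta(E_0)(1\otimes B)=E_0\odot B,\qquad \beta(E_0)^*\beta(E_0)(1\otimes B)=A_0\odot B.\tag{2}$$

*Proof.* Work in one block, and call it $u$. Put $g_p=\tau((Je_p)^*Je_p)$, which is positive because $J$ is injective. By (RJ), $\beta(Je_q)=\sum_pJe_p\otimes u_{pq}^*$. Applying (R2) to the pairs $e_q,e_r$ and $Je_q,Je_r$ gives
$$\sum_p u_{pq}^*u_{pr}=\delta_{qr},\qquad\sum_p g_p\,u_{pq}u_{pr}^*=\delta_{qr}\,g_q .$$
So $u$ and $w=\big(\sqrt{g_p/g_q}\;u_{pq}^*\big)_{p,q}$ are isometries. The same two identities give
$$\sum_p g_p(uu^*)_{pp}=\sum_q\sum_p g_p\,u_{pq}u_{pq}^*=\sum_q g_q,$$
$$\sum_p g_p^{-1}(ww^*)_{pp}=\sum_q g_q^{-1}\sum_p u_{pq}^*u_{pq}=\sum_q g_q^{-1}.$$
Thus, for each of the projections $1-uu^*$ and $1-ww^*$, a combination of the diagonal entries with positive weights is zero. A positive matrix with this property is zero. Hence $u$ and $w$ are unitary, and $\bar u$, being similar to $w$, is invertible.

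We now have
$$e_p\otimes1=\sum_q\beta(e_q)\big(1\otimes(u^{-1})_{qp}\big),\qquad e_p^*\otimes1=\sum_q\beta(e_q)^*\big(1\otimes(\bar u^{-1})_{qp}\big).$$
Therefore $\beta(E_0)(1\otimes B)=E_0\odot B$ and $\beta(E_0)^*(1\otimes B)=E_0^*\odot B$. Using these in turn,
$$\beta(E_0)^*\beta(E_0)(1\otimes B)=\beta(E_0)^*(1\otimes B)(E_0\otimes1)=A_0\odot B.\qquad\blacksquare$$

**Lemma 2.** *Every admissible map $\beta$ extends to a family $(\alpha,\beta)$.*

*Proof.* For $\xi,\zeta,\theta\in E_0$ and $k,l\in K$, set
$$U(\xi\Omega\otimes k)=\beta(\xi)(\Omega\otimes k),\qquad W(\zeta^*\theta\,\Omega\otimes l)=\beta(\zeta)^*\beta(\theta)(\Omega\otimes l).$$
In view of (1), relation (R2) says that $U$ preserves scalar products, and (R4) says that $W$ does. The vectors on the left span dense subspaces of $H\otimes K$ and $L\otimes K$, and by (2) so do the vectors on the right. Hence $U$ and $W$ are well defined and extend to unitaries on $H\otimes K$ and $L\otimes K$.

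Now use (R4) a second time. For $\eta\in E_0$,
$$\begin{aligned}
\big\langle U(\xi\Omega\otimes k),\ \beta(\eta)\,W(\zeta^*\theta\,\Omega\otimes l)\big\rangle
&=\big\langle k,\ \tau_B\big(\beta(\xi)^*\beta(\eta)\beta(\zeta)^*\beta(\theta)\big)\,l\big\rangle\\
&=\tau(\xi^*\eta\,\zeta^*\theta)\,\langle k,l\rangle\\
&=\big\langle\xi\Omega\otimes k,\ (\eta\otimes1)(\zeta^*\theta\,\Omega\otimes l)\big\rangle .
\end{aligned}$$
Thus $U^*\beta(\eta)W=\eta\otimes1$. We can therefore extend $\beta$ to $E$, and define $\alpha$ on $A$, by
$$\boxed{\ \beta(\eta)=U(\eta\otimes1)W^*,\qquad\alpha(a)=W(a\otimes1)W^*.\ }$$

These formulas show that both maps are continuous, that $\alpha$ is a \*-homomorphism, and that (F1) holds. We have $\beta(E_0)\subset E\odot B$, and so $\alpha(A_0)\subset A\odot B$. By density, $\beta(E)\subset E\otimes B$ and $\alpha(A)\subset A\otimes B$. Relation (R2) says that $\tau_B\alpha=\tau(\cdot)1$ on $A_0$, so this holds on $A$.

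It remains to show that $z=\beta(\xi_0)-\xi_0\otimes1$ is zero. By continuity, (R1) and (R2) hold on all of $E$. They give
$$\tau_B(z^*z)=(1-1-1+1)\,\tau(\xi_0^*\xi_0)=0,$$
and $\tau_B$ is faithful. $\blacksquare$

### Proof of the Theorem

**Step 1: the universal family.** The relations (R) are \*-polynomial, and $u^*u=1$ bounds every generator by $1$ in every representation. So the universal C\*-algebra $Q$ exists. It is nonzero because the identity matrix satisfies (R). By Lemma 2, the map $\beta(e_q)=\sum_pe_p\otimes u_{pq}$ extends to a family $(\alpha,\beta)$ over $Q$. By (2), this family satisfies (C2).

Let $(\alpha',\beta')$ be a family over any C\*-algebra $B$. Its matrix $u'$ satisfies (R), so there is a unique \*-homomorphism $\mu:Q\to B$ with $\mu(u_{pq})=u'_{pq}$. Since a family is determined by its restriction to $E_0$, this condition on $\mu$ is equivalent to
$$\alpha'=(\mathrm{id}\otimes\mu)\alpha,\qquad\beta'=(\mathrm{id}\otimes\mu)\beta.\tag{3}$$

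**Step 2: the comultiplication.** The pair $\big((\alpha\otimes\mathrm{id})\alpha,\ (\beta\otimes\mathrm{id})\beta\big)$ is a family over $Q\otimes Q$. Indeed, $(\alpha\otimes\mathrm{id},\beta\otimes\mathrm{id})$ satisfies the identities (F1) on algebraic tensors. So $\beta\otimes\mathrm{id}$ extends contractively to $E\otimes Q$, and (F1) passes to the composition. Each condition in (F2) follows by applying the same condition twice. For instance,
$$\tau_{Q\otimes Q}(\alpha\otimes\mathrm{id})\alpha(a)=1\otimes\tau_Q\alpha(a)=\tau(a)\,1\otimes1,$$
$$(\beta\otimes\mathrm{id})\beta J=(\beta\otimes\mathrm{id})(J\otimes*)\beta=(J\otimes*\otimes*)(\beta\otimes\mathrm{id})\beta .$$

Applied to this family, Step 1 gives a \*-homomorphism $\Delta:Q\to Q\otimes Q$ with $\Delta(u_{pq})=\sum_ru_{pr}\otimes u_{rq}$, and (3) is exactly (C1). The map $\Delta$ is coassociative on the generators, hence on $Q$.

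**Step 3: the density conditions for $\Delta$.** Let $v$ be any block $u^i$ or $\bar u^i$. Then $\Delta(v_{pq})=\sum_rv_{pr}\otimes v_{rq}$, and $v$ is invertible by Lemma 1. Hence
$$v_{pq}\otimes1=\sum_r\Delta(v_{pr})\big(1\otimes(v^{-1})_{rq}\big),\qquad 1\otimes v_{pq}=\sum_r\big((v^{-1})_{pr}\otimes1\big)\Delta(v_{rq}).\tag{4}$$

The space $D=\{x\in Q: x\otimes1\in\Delta(Q)(1\otimes Q)\}$ is a unital subalgebra. Indeed, if $x\otimes1=\sum_n\Delta(a_n)(1\otimes b_n)$ and $y\in D$, then
$$xy\otimes1=\sum_n\Delta(a_n)(y\otimes1)(1\otimes b_n)\in\Delta(Q)(1\otimes Q).$$
By (4), $D$ contains all $u_{pq}$ and $u_{pq}^*$, so it is dense in $Q$. Thus $\Delta(Q)(1\otimes Q)\supset D\odot Q$ is dense in $Q\otimes Q$.

Symmetrically, the second identity in (4) shows that $(Q\otimes1)\Delta(Q)$ is dense, and so is its adjoint $\Delta(Q)(Q\otimes1)$. Hence $(Q,\Delta,\alpha,\beta)$ is an object of $\mathcal C$.

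**Step 4: it is initial.** Let $(Q',\Delta',\alpha',\beta')$ be an object of $\mathcal C$, with matrix $u'$. By Step 1, exactly one \*-homomorphism $\mu:Q\to Q'$ satisfies (3). Condition (C1) for $\beta'$ gives $\Delta'(u'_{pq})=\sum_ru'_{pr}\otimes u'_{rq}$. So $\Delta'\mu=(\mu\otimes\mu)\Delta$ holds on the generators, hence on $Q$. Thus $\mu$ is the unique morphism from $(Q,\Delta,\alpha,\beta)$ to $(Q',\Delta',\alpha',\beta')$. $\blacksquare$

## 3. Remarks

**1. The proof gives more than existence.** By Step 1, $Q$ is universal among all families, with no comultiplication assumed. By Lemma 1, the density axioms (C2) follow from (F1) and (F2), so they can be dropped from the definition of $\mathcal C$. One may also replace $\xi_0$ by any set of vectors, imposing (R1) for each.

**2. The quartic relation cannot be omitted.** Take $A=E=\mathbb C^3$ with the uniform state, a single subspace $V_0=E$, complex conjugation as $J$, and $\xi_0=1$. Every real rotation about the axis through $1$ satisfies (R1), (R2) and (RJ) over $B=\mathbb C$. For a family, however, $\beta(a)=\beta(1\cdot a)=\alpha(a)$ is multiplicative. The only multiplicative maps among these rotations are the three cyclic permutations.

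## References

[BMRS] J. Bhowmick, A. Mandal, S. Roy, A. Skalski, *Quantum symmetries of the twisted tensor products of C\*-algebras*, Comm. Math. Phys. 368 (2019); arXiv:1803.11348.

[BS] T. Banica, A. Skalski, *Quantum symmetry groups of C\*-algebras equipped with orthogonal filtrations*, Proc. Lond. Math. Soc. 106 (2013); arXiv:1109.6184.

[G] D. Goswami, *Quantum group of isometries in classical and noncommutative geometry*, Comm. Math. Phys. 285 (2009).

[MVD] A. Maes, A. Van Daele, *Notes on compact quantum groups*, Nieuw Arch. Wisk. (4) 16 (1998).

[S] P. M. Sołtan, *Quantum families of maps and quantum semigroups on finite quantum spaces*, J. Geom. Phys. 59 (2009); arXiv:math/0610922.

[T] M. Thibault de Chanvalon, *Quantum symmetry groups of Hilbert modules equipped with orthogonal filtrations*, J. Funct. Anal. 266 (2014); arXiv:1304.3718. Definitions and numbering refer to the arXiv version.

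[W] S. Wang, *Quantum symmetry groups of finite spaces*, Comm. Math. Phys. 195 (1998).
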